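# Darboux integrable quasilinear chains with arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Darboux integrable systems $u_{i,xy}=\alpha_iu_{i,x}u_{i,y}+\beta_iu_{i,x}+\gamma_iu_{i,y}+\delta_i$ of $N\ge3$ equations whose coefficients depend arbitrarily on $x$, $y$ and all the fields. The only assumption is that the functions $\alpha_i$ couple the fields irreducibly. Up to point transformations, every such system is a segment of the Ferapontov–Shabat–Yamilov lattice with boundary conditions of one of three types, A, B or C. Branching, closed chains and chains reflected at both ends do not occur. As a consequence, the classification of Habibullin and Kuznetsova extends to lattices of any finite range with coefficients depending on $n$, $x$ and $y$.

## 1. Introduction

The integrability of an equation with three independent variables is usually tested on its two-dimensional reductions. For lattices of Toda type, Habibullin [1] proposed to require that cutting off the lattice at two points gives Darboux integrable hyperbolic systems of arbitrarily high order. This requirement can be checked by means of characteristic Lie algebras [2].

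Habibullin and Kuznetsova [3], extending [4], applied the test to the lattices
$$u_{n,xy}=\alpha_nu_{n,x}u_{n,y}+\beta_nu_{n,x}+\gamma_nu_{n,y}+\delta_n .\tag{1.1}$$
Their coefficients are fixed functions of $u_{n-1},u_n,u_{n+1}$, with $\partial\alpha_n/\partial u_{n\pm1}\neq0$. They found the Ferapontov–Shabat–Yamilov (FSY) lattice [5, 6]
$$u_{n,xy}=\Big(\frac1{u_n-u_{n-1}}+\frac1{u_n-u_{n+1}}\Big)u_{n,x}u_{n,y}\tag{1.2}$$
and two modifications of it. Other subclasses were treated in [7, 8, 9]. Garifullin and Habibullin [10] observed that the modifications reduce to (1.2) by non-autonomous point transformations, which leaves a list of six quasilinear lattices. Integrals and solutions of (1.2) with constant boundary values are given in [11, 12, 13].

These classifications assume that the lattice is autonomous and shift invariant, that only nearest neighbours interact, and that reductions of every length are integrable. They do not determine all admissible cut-off conditions. For exponential systems more is known: Shabat and Yamilov [14] considered a single finite system with arbitrary coupling and singled out the Cartan matrices. The present paper gives a result of this kind for (1.1).

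Consider the system
$$u_{i,xy}=\alpha_iu_{i,x}u_{i,y}+\beta_iu_{i,x}+\gamma_iu_{i,y}+\delta_i,\qquad 1\le i\le N,\tag{1.3}$$
whose coefficients are arbitrary analytic functions of $x,y,u_1,\dots,u_N$ in a domain of $\mathbb C^{N+2}$. A *point transformation* is a change $u_i\to U_i(x,y,u_i)$. All statements are local, near a generic point.

**Definition 1.** System (1.3) is *irreducible* if for every nonempty proper subset $S\subset\{1,\dots,N\}$ some $\alpha_i$ with $i\in S$ depends on some $u_j$ with $j\notin S$.

For a nearest-neighbour chain this is the nondegeneracy condition of [3]. The main result is the following.

**Theorem 1.** *An irreducible system (1.3) with $N\ge3$ is Darboux integrable if and only if a point transformation and a renumbering bring it to the form (1.2), $1\le n\le N$, with $u_0=a$ and one of the conditions*
$$\text{(A)}\ \ u_{N+1}=b,\qquad \text{(B)}\ \ u_{N+1}=-u_N,\qquad \text{(C)}\ \ u_{N+1}=u_{N-1}.$$
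*Each of $a$, $b$ is a function of $x$ alone or of $y$ alone. Constants, including $\infty$, are allowed.*

Thus the nearest-neighbour structure, the shift invariance and the autonomy of the inner equations follow from integrability, and a single system of three equations already forces them.

Case (A) with constant $a,b$ is known to be integrable [4]. Conditions (B) and (C) are reflections of the kind that produce the Toda systems of series B and C (see [15], and [16, 17] on boundary conditions for lattices). The main point of the theorem is that nothing else occurs. In particular, there is no analogue of the branched Dynkin diagrams.

Call an infinite lattice *integrable* if every finite set of its equations is contained in a Darboux integrable reduction. Here a reduction is obtained by expressing the fields outside an interval through $x$, $y$ and the fields inside it.

**Theorem 2.** *Let the coefficients of (1.1) depend on $n,x,y,u_{n-d},\dots,u_{n+d}$. Suppose that the set $\Sigma$ of those $k\ne0$ for which $\partial\alpha_n/\partial u_{n+k}\not\equiv0$ is nonempty and does not depend on $n$. The lattice is integrable if and only if $\Sigma=\{k,-k\}$ and, on every finite interval, a point transformation brings it to*
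$$u_{n,xy}=\Big(\frac1{u_n-u_{n-k}}+\frac1{u_n-u_{n+k}}\Big)u_{n,x}u_{n,y}.$$

The setting of [3] is the autonomous, shift-invariant case with $d=1$ and $\Sigma=\{1,-1\}$.

Recall that a *$y$-integral* is a function $I(x,y,u,u_x,u_{xx},\dots)$ with $D_yI=0$. Integrals $I_1,\dots,I_N$ form a *complete set* if $x$ and all $D_x^kI_j$ are functionally independent. A system is *Darboux integrable* if it has complete sets of $y$-integrals and of $x$-integrals.

Section 2 recalls characteristic algebras. In Section 3 we turn the test sequences of [3, 4] into finite-dimensional spaces of functions and find the inner equations. Section 4 determines the boundary conditions and completes the proofs.

## 2. Characteristic Lie algebras

Let $\mathcal K_0$ be the field of germs of meromorphic functions of $x,y,u_1,\dots,u_N$. The base point is moved to a nearby generic point when necessary. Let $\mathcal K$ be the field of rational functions of $u_x,u_{xx},\dots$ over $\mathcal K_0$. Put
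$$\partial_i=\partial/\partial u_i,\qquad a_i=\alpha_iu_{i,x}+\gamma_i,\qquad h_i=\beta_iu_{i,x}+\delta_i .$$
On $\mathcal K$ we have $D_y=\sum_i u_{i,y}Y_i+R$, where the vector fields $Y_i$ and $R$ act on $\mathcal K_0$ as $\partial_i$ and $\partial_y$. The identity $[D_x,D_y]=0$ gives
$$[D_x,Y_i]=-a_iY_i,\qquad [D_x,R]=-\sum_ih_iY_i .\tag{2.1}$$
In particular, $Y_iu_{i,x}=a_i$ and $Ru_{i,x}=h_i$, and $Y_i$ annihilates every $D_x^nu_j$ with $j\ne i$.

The *characteristic algebra* $\mathcal L$ is the $\mathcal K$-span of $Y_1,\dots,Y_N,R$ and their multiple commutators. The $y$-integrals are the functions annihilated by $\mathcal L$. Exchanging $x$ and $y$ gives a second algebra. The next criterion is well known [2]; we include a proof because our systems are non-autonomous.

**Lemma 1.** *A complete set of $y$-integrals exists if and only if $\dim_{\mathcal K}\mathcal L<\infty$.*

*Proof.* The algebra acts on functions of order at most $n$, which depend on $2+N(n+1)$ variables. A complete set of order at most $r$ provides $1+N(n-r+1)$ independent integrals among these functions. Hence $\mathcal L$ has rank at most $1+Nr$ on them for every large $n$, and it is finite-dimensional.

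Conversely, if $\mathcal L$ is finite-dimensional, its restriction to functions of order at most $n$ is injective for large $n$. By the Frobenius theorem, passing to order $n+1$ adds exactly $N$ integrals. By injectivity, their Jacobian with respect to the highest derivatives is nonzero. So they form a complete set. ∎

**Lemma 2.** *Let a subspace of $\mathcal K^n$ be invariant under $D_x+B$, where the matrix $B$ depends only on $x,y,u,u_x$. Then the subspace has a basis with entries in $\mathcal K_0$.*

*Proof.* Take the reduced echelon basis. By invariance, $D_x$ of each of its entries is a polynomial in these entries and the entries of $B$. If the highest derivative occurring in the basis had order $r\ge1$, one of these equalities would contain a derivative of order $r+1$ on the left side only. ∎

## 3. Method of test sequences

In this section and in Section 4.1 the system is assumed to be Darboux integrable. We call the indices $i$ *nodes*.

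### 3.1. Test spaces

Fix a node $i$ and write $t=u_i$. Let $G$ be an element of $\mathcal K$, or the logarithm of one, with $Y_iG=0$. By (2.1), $Y_i$ annihilates all $G_n=D_x^nG$. Hence for $Z\in\mathcal L$
$$\big((\operatorname{ad}Y_i)^kZ\big)G_n=Y_i^k(ZG_n).$$
The test sequence $(\operatorname{ad}Y_i)^kZ$ is linearly dependent. So some nonzero operator $\sum c_kY_i^k$, $c_k\in\mathcal K$, annihilates all the functions $ZG_n$.

We use three tests. In each of them (2.1) gives $F_{n+1}=(D_x+A)F_n$.

- $T_1(i,j)$, $j\neq i$. Take $G=u_j$ and $F_n=Y_jG_n$. Then $F_0=1$ and $A=a_j$.
- $T_2(i,j)$, $j\ne i$. Take $G=u_j$ and the column $F_n=(Y_jG_n,RG_n)$. Then $F_0=(1,0)$ and $A=\begin{pmatrix}a_j&0\\h_j&0\end{pmatrix}$.
- $T_3(i)$, available when $h_l=0$ for all $l\ne i$. Take any $G$ with $Y_iG=0$ and $RG\in\mathcal K_0$, and put $F_n=RG_n$. Then $A=0$.

Write $A=A_0+\sum_{l\neq i}A_lu_{l,x}$. Let $\mathcal C\subset\mathcal K_0$ be the subfield of functions independent of $t$. Let $\varphi\neq0$ and $\xi$ be any solutions of
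$$\varphi_t=\alpha_i\varphi,\qquad \xi_t=\alpha_i\xi+\gamma_i .$$

**Lemma 3.** *For each test there is a finite-dimensional $\mathcal C$-space $\mathcal S$ of functions (for $T_2$, of columns) over $\mathcal K_0$ which contains $F_0$ and is invariant under*
$$\varphi\,\partial_t,\qquad \partial_l+A_l\quad(l\ne i),\qquad \partial_x+\xi\partial_t+A_0 .\tag{3.1}$$

*Proof.* Let $J$ be the set of operators $\Lambda=\sum c_kY_i^k$ that annihilate all $F_n$. For $T_2$ the $c_k$ are rows. If $\Lambda\in J$, then
$$\Lambda'=[D_x,\Lambda]-\Lambda\circ A\in J,$$
because $\Lambda'F_n=D_x\Lambda F_n-\Lambda F_{n+1}$.

The map $\Lambda\mapsto\Lambda'$ does not raise the order. On the coefficients it acts as $D_x+B$ with $B$ affine in $u_x$. By Lemma 2, $J$ is spanned by the subset $J_0$ of operators with coefficients in $\mathcal K_0$. On $\mathcal K_0$ these are ordinary differential operators in $t$. Let $\mathcal S$ be their common kernel. It contains $F_0$. It is finite-dimensional because $J_0$ contains a nonzero scalar equation for each component.

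Now substitute $u_{i,x}=\xi$ and $u_{l,x}=\eta_l$ for $l\neq i$, with arbitrary constants $\eta_l$. On functions of $x,y,u,u_x$ this turns $Y_i$ into $\partial_t$ and $a_i$ into $\xi_t$. On $\mathcal K_0$ it turns $D_x$ into
$$X=\partial_x+\xi\partial_t+\sum_{l\ne i}\eta_l\partial_l .$$
Since $[X,\partial_t]=-\xi_t\partial_t$, for $\Lambda\in J_0$ it turns $\Lambda'$ into $[X,\Lambda]-\Lambda\circ A$.

The operator $\Lambda'$ is affine in $u_x$, and its coefficients at $1$ and at each $u_{l,x}$, including $l=i$, lie in $J_0$. So $[X,\Lambda]-\Lambda\circ A$ annihilates $\mathcal S$. Hence $\Lambda(X+A)F=0$ for $F\in\mathcal S$, that is, $X+A$ preserves $\mathcal S$. Varying the $\eta_l$ and replacing $\xi$ by $\xi+\varphi$ gives (3.1). ∎

Commutators and $\mathcal C$-linear combinations of the operators (3.1) also preserve $\mathcal S$.

### 3.2. First test sequence

Suppose that $\alpha_j$ depends on $t=u_i$, $j\ne i$. The space $\mathcal S$ of $T_1(i,j)$ contains $1$ and $\alpha_j$, so its dimension is $M=m+1\ge2$. Let $\Delta$ be the Wronskian of a basis with respect to $t$, and put $\kappa=Mm/2$.

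Suppose that $X+f$ preserves $\mathcal S$, where $X$ is the sum of $\zeta\partial_t$ and a derivation in the other variables with coefficients in $\mathcal C$. Applying $X+f$ to each basis function in turn and adding the resulting Wronskians gives
$$X\ln\Delta+\kappa\zeta_t+Mf\in\mathcal C.\tag{3.2}$$
Put $\mu_{ij}=\kappa^{-1}(\ln\Delta)_t$, and differentiate (3.2) in $t$ for the first two kinds of operators in (3.1). We find that $\mu_{ij}$ depends only on $x,y,u_i,u_j$, and that
$$\partial_j\mu_{ij}=-\frac2m\,\partial_i\alpha_j\neq0,\tag{3.3}$$
$$(\alpha_i+\mu_{ij})_t+\alpha_i(\alpha_i+\mu_{ij})=0.\tag{3.4}$$
For nearest neighbours these are the first integrability conditions of [3, 4].

Call two nodes $i\neq j$ *adjacent* if $\alpha_i$ depends on $u_j$ and $\alpha_j$ depends on $u_i$. Call a node *inner* if at least two nodes are adjacent to it.

**Lemma 4.** (a) *If $\alpha_j$ depends on $u_i$, $j\neq i$, and $\alpha_i$ depends on some field other than $u_i$, then $i$ and $j$ are adjacent.*

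(b) *Let $i$ be adjacent to $j$ and $l$, $j\neq l$. Then $\alpha_i$ depends on no fields other than $u_i,u_j,u_l$. After a point transformation of these three fields,*
$$\alpha_i=\frac1{u_i-u_j}+\frac1{u_i-u_l},\qquad \alpha_j=\frac m{u_j-u_i}+c,\tag{3.5}$$
*where $m$ is a positive integer and $c$ does not depend on $u_i$. A similar formula holds for $\alpha_l$.*

*Proof.* (a) Suppose $\partial_j\alpha_i=0$. Differentiating (3.4) in $u_j$ gives $\alpha_i=-(\ln\partial_j\mu_{ij})_t$. Then $\alpha_i$ depends on no field other than $u_i$, a contradiction.

(b) Put $p=u_j$, $q=u_l$, $\alpha=\alpha_i$, $\mu=\mu_{ij}$ and $\tilde\mu=\mu_{il}$. Subtracting the two equations (3.4) gives
$$(\mu-\tilde\mu)_t+\alpha(\mu-\tilde\mu)=0.\tag{3.6}$$
Since $\mu\ne\tilde\mu$ by (3.3), $\alpha$ depends on no fields other than $t,p,q$. Formula (3.3) for the pair $(j,i)$ shows that $\alpha_{pq}=0$.

Differentiate (3.4) for $\mu$ in $q$, and (3.4) for $\tilde\mu$ in $p$:
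$$\alpha_{qt}=-(2\alpha+\mu)\alpha_q,\qquad \alpha_{pt}=-(2\alpha+\tilde\mu)\alpha_p .$$
The $p$-derivative of the first equation gives $\mu_p=-2\alpha_p$. Together with (3.3) this means
$$\partial_i\alpha_j=m\,\partial_j\alpha_i .\tag{3.7}$$
Now differentiate (3.6) in $p$, and use $\mu_p=-2\alpha_p$ and the second equation. The result is
$$\alpha=-\tfrac12(\mu+\tilde\mu),\qquad \mu=\alpha_{pt}/\alpha_p .\tag{3.8}$$
With this $\alpha$, equation (3.4) becomes
$$\mu_t-\tfrac12\mu^2=\tilde\mu_t-\tfrac12\tilde\mu^2 .$$
The common value is therefore a function $S(x,y,t)$.

Let $\psi_0,\psi_1$ be independent solutions of $\psi_{tt}+\frac12S\psi=0$ depending only on $x,y,t$. Then
$$\mu=-2\big(\ln(\psi_1-P\psi_0)\big)_t,\qquad \tilde\mu=-2\big(\ln(\psi_1-Q\psi_0)\big)_t,$$
where $P=P(x,y,p)$, $Q=Q(x,y,q)$ and $P_pQ_q\ne0$. The change $t\to U=\psi_1/\psi_0$ replaces $\alpha$ by
$$\frac{\alpha}{U_t}+\frac{U_{tt}}{U_t^2}=\frac1{U-P}+\frac1{U-Q}.$$
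Take $U,P,Q$ as the new fields. Relation (3.7) is invariant under point transformations, and it gives the formula for $\alpha_j$. ∎

In an irreducible system every $\alpha_i$ depends on another field. By Lemma 4, $\alpha_i$ depends on $u_j$, $j\neq i$, exactly when $i$ and $j$ are adjacent, and each node has at most two neighbours. The adjacency graph is connected, so it is **a path or a cycle**.

### 3.3. Second test sequence

Call the $j$th equation *homogeneous* if $\beta_j=\gamma_j=\delta_j=0$.

**Lemma 5.** *Let $j$ be adjacent to an inner node. Then there are functions $r_j,s_j$ of $x,y,u_j$ such that*
$$D_x(u_{j,y}-s_j)=a_j(u_{j,y}-s_j),\qquad D_y(u_{j,x}-r_j)=(\alpha_ju_{j,y}+\beta_j)(u_{j,x}-r_j).\tag{3.9}$$
*The equations $U_x+r_j\partial_jU=U_y+s_j\partial_jU=0$ are compatible, and the change $u_j\to U(x,y,u_j)$ makes the $j$th equation homogeneous.*

*Proof.* The existence of $r_j,s_j$ is invariant under point transformations. So we may use the coordinates (3.5), with $t=u_i$, $p=u_j$, $q=u_l$ and $\varphi=(t-p)(t-q)$.

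Take the space $\mathcal S$ of $T_2(i,j)$ and adjoin the column $(0,1)$, which all the operators (3.1) annihilate. The space is invariant under $\varphi\partial_t$ and $\partial_q$, hence under $(t-p)\partial_t$ and $(t-p)^2\partial_t$. In the variable $z=1/(t-p)$ these are $-z\partial_z$ and $-\partial_z$. Therefore $\mathcal S$ is spanned by monomials $z^n(c_1,c_2)$ with $c_1,c_2\in\mathcal C$.

The operator $\partial_p+A_j$ sends $(0,z^n)$ to $(0,nz^{n+1})$. Since $\mathcal S$ is finite-dimensional, $(0,z^n)\notin\mathcal S$ for $n\geq1$. The same operator sends $(1,0)$ to $(\alpha_j,\beta_j)$, and $\alpha_j=-mz+c$. So $z(1,-s)\in\mathcal S$ for some $s\in\mathcal C$. By invariance under $\partial_z$, every monomial of positive degree in $\mathcal S$ is proportional to $(1,-s)$. Thus
$$sF^{(1)}+F^{(2)}\in\mathcal C\quad\text{for all }(F^{(1)},F^{(2)})\in\mathcal S .$$
Apply this to $(X+A)(f,-sf)$, with $X$ as in the proof of Lemma 3. We get $(h_j+sa_j-Xs)f\in\mathcal C$ for both $f=1$ and $f=z$. Hence $h_j=D_xs-a_js$. Since $h_j$ and $a_j$ contain no derivative other than $u_{j,x}$, the function $s$ depends only on $x,y,u_j$. This proves the first equality in (3.9). The second follows by exchanging $x$ and $y$.

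A change of $u_j$ makes $s_j=0$, that is, $\beta_j=\delta_j=0$. The second equality in (3.9) then gives $\partial_yr_j=0$. A further change, independent of $y$, makes $r_j=0$. ∎

**Lemma 6.** *Let the node $n$ be adjacent to the two nodes $n\pm1$ for $1\le n\le e$, and let the equations $0,\dots,e+1$ be homogeneous. Then changes $u_n\to U_n(u_n)$ bring the equations $1,\dots,e$ to the form (1.2).*

*Proof.* In $T_1(n,n\pm1)$ we may take $\xi=0$, and $A_0=0$. So (3.2) gives $\partial_x\mu_{n,n\pm1}=0$. By (3.8), the functions $\mu_{n,n\pm1}$ are the same for both characteristic directions, so they do not depend on $y$ either. Hence the changes in Lemma 4 can be taken independent of $x$ and $y$, and they preserve homogeneity.

Normalize the first equation by Lemma 4. Suppose that equation $n-1$ has the form (1.2). By (3.5) and (3.8), $\mu_{n,n-1}=-2/(u_n-u_{n-1})$. So for the node $n$ we have $S=0$ and may take $U=u_n$ and $P=u_{n-1}$. Only $u_{n+1}$ has to be changed, and the induction continues. ∎

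In a cycle, and in a path with $N\ge4$, every node is adjacent to an inner node. Lemmas 5 and 6 then apply to the whole system.

For a cycle, repeat the induction of Lemma 6 indefinitely in both directions, introducing a new coordinate at each visit to a node. This gives a sequence $u_n$, $n\in\mathbb Z$, satisfying (1.2), in which $u_{n+N}$ is a function of $u_n$. The form
$$\partial_{n+1}\alpha_n\,du_n\,du_{n+1}=\frac{du_n\,du_{n+1}}{(u_n-u_{n+1})^2}$$
does not depend on the choice of coordinates. It keeps this expression only when $u_n$ and $u_{n+1}$ undergo the same Möbius map. Therefore
$$u_{n+N}=\tau(u_n)\tag{3.10}$$
with a single constant Möbius map $\tau$.

### 3.4. The chain of three fields

**Lemma 7.** *Let $N=3$ and let the graph be the path $1-2-3$. Then a point transformation makes all three equations homogeneous and gives the second one the form (1.2).*

*Proof.* Use the coordinates (3.5), with $t=u_2$, $p=u_1$, $q=u_3$ and $\varphi=(t-p)(t-q)$.

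*The coefficients $\beta_2,\gamma_2$.* By Lemma 5, $\gamma_1=\partial_pr_1-\alpha_1r_1$. Apply (3.2) in $T_1(2,1)$ to the operator $\partial_x+\xi\partial_t+\gamma_1$. Since $\mu_{21}=-2/(t-p)$, we obtain
$$\xi_t-\frac{2(\xi-r_1)}{t-p}\in\mathcal C .$$
So $\xi$ is a polynomial in $t$ of degree at most two, equal to $r_1$ at $t=p$. In the same way it equals $r_3$ at $t=q$. Hence
$$\gamma_2=\xi_t-\alpha_2\xi=-\frac{r_1}{t-p}-\frac{r_3}{t-q}-\rho,\qquad \rho=\frac{r_1-r_3}{p-q}.\tag{3.11}$$

The space of $T_1(1,2)$ is invariant under $\partial_q$ and $\partial_x+r_1\partial_p+\gamma_2$. So it is invariant under their commutator, which is multiplication by $\partial_q\gamma_2$. By finite-dimensionality this function does not depend on $p$. Thus $\rho_{pq}=0$, and
$$r_1(p)-r_3(q)=(p-q)\big(f(p)+\tilde f(q)\big).$$
Applying $\partial_p\partial_q$ gives $f_p=\tilde f_q$. It follows that $r_1$ and $r_3$ are the same polynomial of degree at most two, with coefficients depending on $x,y$. The same holds for $s_1$ and $s_3$.

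The characteristics of the equations for $U$ in Lemma 5 are now Riccati equations, so $U$ can be taken to be a Möbius function of the field. Apply this $U$ to all three fields. It preserves (3.5) and makes the first and third equations homogeneous. Then (3.11) and its analogue for $\beta_2$ give $\gamma_2=\beta_2=0$.

*The form of $\delta_2$.* Use $T_3(2)$ with $G=u_{2,x}/\varphi$. Its space contains $\theta=\delta_2/\varphi$. It is invariant under $\varphi\partial_t$, $\partial_p$ and $\partial_q$, hence under $\partial_t$, $t\partial_t$ and $t^2\partial_t$. A finite-dimensional space with this property consists of functions independent of $t$. So $\theta_t=0$.

By (2.1),
$$[D_x,[Y_2,R]]=-a_2[Y_2,R]+(Ra_2-Y_2\delta_2)Y_2=-a_2[Y_2,R].$$
The field $[Y_2,R]$ annihilates $\mathcal K_0$, so by induction on the order of derivatives it is zero.

*The vanishing of $\theta$.* The commuting fields $Y_2$ and $R$ both annihilate $G_n=D_x^nu_1$. Repeat the proof of Lemma 3 for $F_n=Y_1G_n$, now letting $J$ consist of polynomials in $Y_2$ and $R$. The set $J$ contains a nonzero polynomial in $Y_2$ alone and one in $R$ alone. It is stable under $\Lambda\mapsto[D_x,\Lambda]-\Lambda\circ a_1$, because $[D_x,R]=-\delta_2Y_2$.

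Substitute $u_{2,x}=\Theta\varphi$, where $\Theta_t=0$ and $\Theta_y=\theta$. This turns $Y_2$ and $R$ into $\partial_t$ and $\partial_y$, and the commutation relations match. We obtain a space containing $1$, finite-dimensional over the field $\mathcal C'$ of functions independent of $t$ and $y$. It is invariant under
$$\varphi\partial_t,\qquad \partial_p+\alpha_1,\qquad \partial_q,\qquad \partial_x+\Theta\varphi\partial_t .$$

This space contains $1$ and $\alpha_1$, and an operator $f\partial_t+f_0$ is determined by its values on these two functions. So the vector parts $f\partial_t$ of the operators of this form that preserve the space make up a finite-dimensional Lie algebra over $\mathcal C'$.

Commutators with $\partial_p+\alpha_1$ and $\partial_q$ show that this algebra contains $\partial_t$, $t\partial_t$ and $t^2\partial_t$. A commutator with $\partial_x+\Theta\varphi\partial_t$ gives $\Theta\varphi_t\partial_t$, and then $\Theta\partial_t$ and $\Theta t\partial_t$. Finally,
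$$[\Theta^n\partial_t,\Theta t\partial_t]=\Theta^{n+1}\partial_t ,$$
so the algebra contains all $\Theta^n\partial_t$. Hence $\Theta$ is algebraic over $\mathcal C'$, and $\theta=\Theta_y=0$. ∎

## 4. Specification of the boundary conditions

### 4.1. The end equations

For a path with $N\ge3$ we may now assume that all equations are homogeneous, that the inner ones have the form (1.2), and that
$$\alpha_1=\frac m{u_1-u_2}+c(x,y,u_1).$$

**Lemma 8.** *The first equation has the form (1.2), with $u_0$ of one of the following types:*

- (A) *$u_0=a$, a function of $x$ alone or of $y$ alone, possibly $\infty$;*
- (B) *$u_0=\sigma(u_1)$, where $\sigma\ne\mathrm{id}$ is a constant Möbius involution;*
- (C) *$u_0=u_2$.*

*Proof.* Put $t=u_1$, $p=u_2$ and $c=g_t/g$ with $g=g(x,y,t)$, so that $\varphi=(t-p)^mg$. Let $\mathcal S$ be the space of $T_1(1,2)$ and put $\mathcal W=(t-p)\mathcal S$.

Since $\alpha_2-1/(p-t)\in\mathcal C$, the space $\mathcal W$ is invariant under $\partial_p$. It is also invariant under $\partial_x$ and $\varphi\partial_t-\varphi/(t-p)$. It contains $t-p$, hence $1$ and $t$.

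As in Lemma 7, the vector parts of the operators $f\partial_t+f_0$ preserving $\mathcal W$ form a finite-dimensional Lie algebra $\mathfrak g$ over $\mathcal C$. It is stable under differentiation in $p$ and in $x$, so it contains $gt^k\partial_t$ for $0\le k\le m$.

By Lie's theorem on vector fields on a line, $\dim\mathfrak g\le3$. Indeed, take a basis with distinct orders of vanishing $k_1<\dots<k_n$ at a generic value of $t$. The bracket of its last two elements has order $k_{n-1}+k_n-1$, which forces $k_{n-1}\le1$. Therefore $m\le2$.

*Case $m=2$.* Here $\mathfrak g=g\langle1,t,t^2\rangle\partial_t$. The brackets
$$[g\partial_t,gt\partial_t]=g^2\partial_t,\qquad [gt\partial_t,gt^2\partial_t]=g^2t^2\partial_t$$
show that $g$ and $gt^2$ are both polynomials of degree at most two. So $c=0$, which is type (C).

*Case $m=1$, $g_{tt}\neq0$.* Here $\mathfrak g=g\langle1,t,g\rangle\partial_t$. The brackets of $g\partial_t$ and $gt\partial_t$ with $g^2\partial_t$ show that $gg_t$ and $g(tg_t-g)$ lie in $\langle1,t,g\rangle$. Thus, with $c_k\in\mathcal C$,
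$$gg_t=c_1+c_2t+c_3g,\qquad g^2=(c_3t+c_4)g+\omega,\qquad \omega=c_2t^2+c_5t+c_6 .$$
Differentiating the second equality and using the first gives $(c_3t+c_4)g_t-c_3g\in\mathcal C$. One more differentiation gives $(c_3t+c_4)g_{tt}=0$. So $g^2=\omega$, and $g$ is not rational in $t$.

Since $g_x\partial_t\in\mathfrak g$, we have $\omega_x/\omega\in\langle1,t,g\rangle$. This function is rational in $t$ and bounded at infinity, so it lies in $\mathcal C$. Therefore $c=\omega_t/(2\omega)$ does not depend on $x$. By symmetry it does not depend on $y$.

Finally, $c=1/(t-\sigma(t))$, where $\sigma(t)=t-2\omega/\omega_t$ is the Möbius involution fixing the two zeros of $\omega$. (One zero is $\infty$ if $\deg\omega=1$.) This is type (B).

*Case $m=1$, $g_{tt}=0$.* Either $c=0$, which is type (A) with $a=\infty$, or $c=1/(t-a)$ with $a=a(x,y)$. In the latter case apply $T_3(1)$ with $G=\ln(u_{1,x}/\varphi)$. Its space contains $RG=a_y/(t-a)$ and is invariant under $\partial_x$. If $a_xa_y\ne0$, it would contain all $(t-a)^{-n}$, $n\geq1$. Hence $a_xa_y=0$, which is type (A). ∎

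The same lemma applies to the other end.

### 4.2. Dimension of the characteristic algebra

It remains to decide which of the systems found are Darboux integrable. Lattice (1.2) is invariant under $n\to-n$ and under constant Möbius maps. We extend the sequence of fields across an end of type (B) by $u_{1-n}=\sigma(u_n)$, and across an end of type (C) by $u_{2-n}=u_n$. The right end is treated similarly. The extended sequence satisfies (1.2) by virtue of the system. There are two possibilities.

- **Finite case.** At least one end has type (A). We get a sequence $u_0,\dots,u_{e+1}$ whose extreme terms are given functions of $x$ alone or of $y$ alone. A Möbius map makes them finite.
- **Periodic case.** Neither end has type (A), or the graph is a cycle. Composing the two reflections, or using (3.10), we get an infinite sequence with $u_{n+T}=\tau(u_n)$. A Möbius map makes $\tau$ affine.

In both cases every non-extreme term $u_n$ is a Möbius function of exactly one field, whose number we denote by $i(n)$.

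We use Ferapontov's Lax pair, recorded in [12]:
$$\psi_{n,x}=v_n(\psi_{n+1}-\psi_n),\qquad \psi_{n,y}=w_n(\psi_n-\psi_{n-1}),$$
$$v_n=\frac{u_{n,x}}{u_{n+1}-u_n},\qquad w_n=\frac{u_{n,y}}{u_n-u_{n-1}} .$$
Its compatibility conditions are
$$v_{n,y}=v_n(w_n-w_{n+1}),\qquad w_{n,x}=w_n(v_{n-1}-v_n),$$
and they follow from (1.2).

In the finite case we take $0\le n\le e+1$ and put $w_0=v_{e+1}=0$. The conditions at $n=0$ and $n=e+1$ then hold because each extreme term depends on only one of $x,y$. In the periodic case $v_n$ and $w_n$ are $T$-periodic.

Write the pair as $\psi_x=V\psi$, $\psi_y=W\psi$. Here $W=\sum_iu_{i,y}W_i+W_0$ with lower triangular matrices $W_i,W_0$ over $\mathcal K_0$. Put
$$\hat D=D_x-V,\qquad \hat Y_i=Y_i-W_i,\qquad \hat R=R-W_0 .$$
Collecting the coefficients of $u_{i,y}$ in the compatibility condition gives
$$[\hat D,\hat Y_i]=-a_i\hat Y_i,\qquad[\hat D,\hat R]=0 .$$
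Let $\hat{\mathcal L}$ be the $\mathcal K$-span of $\hat Y_i,\hat R$ and their multiple commutators. It is invariant under $\operatorname{ad}\hat D$. Its elements have the form $Z+H$, with $Z\in\mathcal L$ and $H$ a lower triangular matrix. The map $Z+H\mapsto Z$ sends it onto $\mathcal L$.

**Lemma 9.** *In the finite case $\mathcal L$ is finite-dimensional.*

*Proof.* Suppose that $Z\in\hat{\mathcal L}$ has zero matrix part and annihilates $\mathcal K_0$. The element
$$[\hat D,Z]=[D_x,Z]+Z(V)$$
belongs to $\hat{\mathcal L}$, so $Z(V)$ is lower triangular. Hence all $Zv_n=0$. This gives $Z(V)=0$ and $Zu_{i,x}=0$ for all $i$.

Consequently $[D_x,Z]$ is again an element of $\hat{\mathcal L}$ with zero matrix part that annihilates $\mathcal K_0$. By induction on the order of derivatives, $Z=0$.

So an element of $\hat{\mathcal L}$ is determined by its matrix part, which has fixed finite size, and by the values of its vector part on $y,u_1,\dots,u_N$. ∎

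**Lemma 10.** *In the periodic case, with $N\geq 3$, $\mathcal L$ is infinite-dimensional.*

*Proof.* All matrices are now periodic and banded. The *$k$th diagonal* of a matrix $H$ is the sequence $H_{n,n-k}$. We bound the kernel $\mathcal N$ of the map $\hat{\mathcal L}\to\mathcal L$ from above, and $\hat{\mathcal L}$ from below.

The kernel consists of lower triangular matrices and is invariant under $H\mapsto D_xH-[V,H]$. Let $0\ne H\in\mathcal N$, and let its first nonzero diagonal be the $k$th. Write
$$H_{n,n-k}=\frac{\zeta_n}{v_{n-k}\cdots v_{n-1}} .$$
The $(k-1)$th diagonal of $[V,H]$ has the same form, with $\zeta_{n+1}-\zeta_n$ in place of $\zeta_n$. For $k=0$ this means that the superdiagonal of $[V,H]$ is $v_n(\zeta_{n+1}-\zeta_n)$.

The iterated differences of a nonconstant periodic sequence never vanish identically. If $\zeta_n$ depended on $n$, then $k+1$ applications of $\operatorname{ad}\hat D$ would produce a nonzero superdiagonal, which is impossible. So the first nonzero diagonal of $H$ is fixed by $k$ up to a factor. Therefore the elements of $\mathcal N$ supported on the diagonals $0,\dots,d$ form a space of dimension at most $d+1$.

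Next, let $E_i$ be the subdiagonal part of $-W_i$, and put $E=\sum_iE_i$. All subdiagonal entries of $E$ are nonzero. Moreover $E_i=\chi_iE$, where $\chi_i$ is the diagonal matrix given by the indicator of $\{n:i(n)=i\}$.

Put $\hat Y=\sum_i\hat Y_i$. The matrix part of $(\operatorname{ad}\hat Y)^{k-1}\hat Y_i$ is supported on the diagonals $0,\dots,k$. Its part on the $k$th diagonal is
$$(\operatorname{ad}E)^{k-1}E_i=(\nabla^{k-1}\chi_i)E^k,\qquad (\nabla\chi)_n=\chi_{n-1}-\chi_n .$$
The $N$ sequences $\chi_i$ are linearly independent, and $\nabla^{k-1}$ annihilates no periodic sequences other than constants. So each $k=1,\dots,d$ contributes at least $N-1$ independent elements of $\hat{\mathcal L}$.

Comparing the two estimates, we get
$$\dim\mathcal L\ge(N-1)d-(d+1)=(N-2)d-1$$
for every $d$. ∎

**Proof of Theorem 1.** Let the system be irreducible and Darboux integrable, with $N\ge3$. By Section 3 and Lemma 8, it is equivalent either to a closed chain (1.2), (3.10) or to an open chain (1.2) with ends of types (A), (B), (C). Lemmas 1 and 10 exclude the closed chains and the open chains with no end of type (A).

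Number the nodes so that the left end has type (A). If the right end has type (B), a constant Möbius map brings its involution to $u\mapsto-u$. This gives the stated list.

Conversely, every system in the list belongs to the finite case, and the list is symmetric under $x\leftrightarrow y$. By Lemmas 9 and 1, each of these systems is Darboux integrable. ∎

**Proof of Theorem 2.** Lemmas 4–6 do not use irreducibility. Given a finite interval, apply them to a Darboux integrable reduction on a much longer one, at nodes far from its ends.

Each such $\alpha_n$ depends on another field. So Lemma 4(a) shows that $k\in\Sigma$ implies $-k\in\Sigma$. These nodes are therefore inner, and Lemma 4(b) gives $\Sigma=\{k,-k\}$. Lemma 5 makes their equations homogeneous. Lemma 6, applied to each residue class modulo $k$, gives the stated form.

Conversely, setting the transformed fields outside a long interval equal to constants gives $|k|$ uncoupled chains of type (A). They are Darboux integrable by Theorem 1. ∎

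## Conclusions

We have described all irreducible Darboux integrable systems (1.3) with at least three fields. They are the FSY chains of types A, B and C. This determines the integrable boundary conditions for (1.2) within this class. It also shows that longer interaction range and explicit dependence on $n,x,y$ produce no new integrable lattices under the hypothesis of Theorem 2.

The method replaces the analysis of individual commutators by the invariance of a finite-dimensional space of functions under first-order operators. We have not treated systems with $N\le2$, systems that violate Definition 1 (such as the exponential ones), or right-hand sides that are not quasilinear.
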